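\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\VV}{\mathbb V}
\newcommand{\HH}{\mathbb H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cc}{\mathrm{c.c.}}
\newcommand{\inc}{\mathrm{inc}}
\newcommand{\app}{\mathrm{app}}
\newcommand{\nl}{\mathrm{nl}}
\newcommand{\corr}{\mathrm{corr}}
\DeclareMathOperator{\im}{Im}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}}

\begin{document}

\title{A short proof of the near-critical reflection theorem\\ for internal waves}
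\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An internal wave packet which meets a slope at a nearly critical angle creates
boundary layers and a second harmonic. Bianchini, Dalibard and Saint-Raymond
justified this picture for the weakly viscous and weakly nonlinear Boussinesq
equations. We give a short proof of their consistency and stability theorem.
The no-slip condition makes all quadratic interactions negligible except one,
and this one is removed by an explicit formula involving the displacement of
the fluid particles. No viscous boundary layer problem has to be solved beyond
the linear order, and no mean flow is needed away from the slope.
\end{abstract}

\section{Main results}

A fluid whose density decreases with height supports internal waves. The
frequency of such a wave fixes the inclination of its rays. When the wave meets
a slope with the same inclination, the reflected energy accumulates along the
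slope, and viscosity and nonlinearity both become relevant.

Let $\gamma\in(0,\pi/2)$ be the angle of the slope, and set $s=\sin\gamma$,
$c=\cos\gamma$. We denote by $x\in\R$ the coordinate along the slope and by
$y>0$ the distance to it. The unknown $\cW=(u,w,b)$ consists of the velocity
$v=(u,w)$ and the buoyancy $b$. With unit Brunt--V\"ais\"al\"a frequency, the
{\bf Boussinesq equations} in $\R^2_+=\R\times\R_+$ are
\begin{equation}\label{bous}
\cL(\cW,p)+\delta\, v\cdot\nabla\cW=0,\qquad \nabla\cdot v=0,\qquad
\cL(\cW,p):=\begin{pmatrix}
\p_tu-sb+\p_xp-\nu\Delta u\\
\p_tw-cb+\p_yp-\nu\Delta w\\
\p_tb+su+cw-\kappa\Delta b
\end{pmatrix},
\end{equation}
with the no-slip and no-flux conditions
\begin{equation}\label{bc}
u=w=\p_yb=0\quad\text{at }y=0 .
\end{equation}
We use the {\bf scaling of Dauxois and Young}: $\nu=\nu_0\eps^6$ and
$\kappa=\kappa_0\eps^6$ with $\nu_0,\kappa_0>0$ fixed, and the incident
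frequency is $s+O(\eps^2)$.

\subsection{Physical predictions and earlier results}

$\bullet$ {\bf The formal theory.} In the linear inviscid description of
Phillips \cite{Ph}, the amplitude and the wavenumber of the reflected wave are
infinite at the critical angle. Dauxois and Young \cite{DY} resolved this
singularity by matched asymptotic expansions. They found a boundary layer of
width $\eps^2$, whose self-interaction produces a second harmonic and a
rectified flow confined to the layer.

\medskip\noindent
$\bullet$ {\bf The rigorous justification} is due to Bianchini, Dalibard and
Saint-Raymond \cite{BDS}. They work with wave packets of finite energy, and they
identify a second layer, of width $\eps^3$, which is needed to satisfy all of
\eqref{bc}. Most of their proof is the construction of the nonlinear corrector.
The quadratic term is split into nine interactions, five of which are corrected
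by means of two different approximations of $\cL$. The resulting traces are
lifted by new viscous boundary layers, at frequencies near $0$ and near
$\pm2s$, and by an auxiliary mean flow.

\medskip\noindent
$\bullet$ {\bf Later works} treat other settings. Bianchini and Orr\`u
\cite{BO} study the linear problem when $\nu$ and $\kappa$ have different sizes.
Bianchini and Paul \cite{BP} replace wave packets by spatially localized beams.
For these they avoid the auxiliary mean flow, and they improve the accuracy by
using the null structure of the convection term.

\subsection{Mathematical description of the simplification}

Our corrector comes from three observations.
\begin{itemize}
\item[(i)] {\bf The $\eps^3$ layer can be left out of the nonlinear analysis.}
Taken one at a time, two of its interactions have size $\eps^{1/2}$ in $L^2$.
However, this layer is transported by the total velocity, which vanishes at the
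wall. The sum of its interactions is therefore part of the remainder.
\item[(ii)] {\bf The remaining interaction has an explicit corrector.} In the
$\eps^2$ layer, the pair $V=(u,b)$ rotates with frequency $s$ at leading order.
The transport term $v\cdot\nabla V$ is then removed by $-\xi\cdot\nabla V$,
where $\p_t\xi=v$.
\item[(iii)] {\bf This corrector almost satisfies the boundary conditions.}
Only the oscillating part of its flux matters, and this part defines the second
harmonic. The other traces are so small that fixed profiles can lift them.
\end{itemize}

Several ideas are borrowed. Section \ref{sec:lin} is the modal construction of
\cite{BDS}, which follows \cite{GVP}, restricted to the single regime we need.
The energy argument of Section \ref{sec:acc} is also that of \cite{BDS}. For a
single carrier wave and without the $\eps^3$ layer, Dauxois and Young computed
the corrector and the amplitude of the second harmonic formally
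\cite[(3.18)--(3.19)]{DY}, and they noticed that the corrector inherits the wall
conditions. Points (ii) and (iii) are a quantitative form of this computation
for wave packets. The expression $-\xi\cdot\nabla V$ is the classical first
order difference between Eulerian and Lagrangian fields, see \cite{AM}. No
result of these papers is assumed below.

\subsection{Notation}

We write $V=(u,b)$, and $v$, $V$ carry the same indices as $\cW$. The complex
conjugate of the preceding terms is denoted by $\cc$

\medskip\noindent
$\bullet$ {\bf Plane waves.} For $k>0$ and complex $n,\om$, put $q=k^2+n^2$ and
\begin{equation}\label{mode}
X(n)=\big(n,-k,B(n)\big),\qquad B(n)=\frac{i(ck-sn)}{\om+i\kappa q},\qquad
P(n)=\frac{(\om+i\nu q)n-isB(n)}{k}.
\end{equation}
The field $(X(n),P(n))e^{i(kx+ny-\om t)}$ is divergence free and cancels the
first and third components of $\cL$. It cancels the second one if
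\begin{equation}\label{disp}
D(n):=q(\om+i\nu q)(\om+i\kappa q)-(ck-sn)^2=0 .
\end{equation}

\noindent
$\bullet$ {\bf The incident wave packet.} For a real wavenumber $(k,m)$, the
inviscid frequency is $\om_*=(ck-sm)/\sqrt{k^2+m^2}$. Fix $k_0>0$, $r>0$, and
let $m_0=k_0\cot2\gamma$. At $(k_0,m_0)$ we have $\om_*=s$ and $\p_m\om_*<0$, so
the wave is critical and travels towards the slope. On the square
$$K=\{(k,m):\ |k-k_0|\le r\eps^2,\ |m-m_0|\le r\eps^2\}$$
we define, with $q=k^2+m^2$,
$$\om=\om(k,m):=\sqrt{\om_*^2-\tfrac14(\nu-\kappa)^2q^2}-\tfrac i2(\nu+\kappa)q .$$
Then $D(m)=0$, $\im\om\le0$ and $\om=\om_*+O(\eps^6)=s+O(\eps^2)$. Given any
measurable amplitude $A$ on $K$ with $|A|\le A_0$, the incident packet is
\begin{equation}\label{inc}
\cW_\inc=\eps^{-2}\int_KA(k,m)\,X(m)\,e^{i(kx+my-\om t)}\,dk\,dm+\cc
\end{equation}
Constants depend only on $\gamma,\nu_0,\kappa_0,k_0,r,A_0$ and on the number of
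derivatives involved. All estimates are uniform in $t\ge0$.

\subsection{The stability result}

Let $\VV$ be the space of $\cW\in H^1(\R^2_+)^3$ with $\nabla\cdot v=0$ and
$v_{|y=0}=0$, and let $\HH$ be its closure in $L^2$. The following classical
fact is proved in the Appendix.

\begin{prop}\label{prop:weak}
For each initial datum in $\HH$, problem \eqref{bous}--\eqref{bc} has a unique
weak solution in $L^\infty_{loc}([0,\infty);\HH)\cap L^2_{loc}([0,\infty);\VV)$.
\end{prop}

\begin{thm}\label{thm}
There are $\eps_0,C>0$ with the following property. For $0<\eps\le\eps_0$,
$0<\delta\le1$ and any incident packet \eqref{inc}, there exist a pressure
$p_\app$ and a smooth divergence free field
$$\cW_\app=\cW_\inc+\cW_{BL}+\delta\cW_{II}+\delta\cW_\corr,\qquad
\cW_{BL}=\cW_2+\cW_3+\delta\cW_\nl,$$
which satisfies \eqref{bc} exactly, and such that for all $t\ge0$:
\begin{itemize}
\item[(a)] {\rm Structure.} The second harmonic $\cW_{II}$ is a packet of
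outgoing or evanescent waves with frequencies $\pm2s+O(\eps^2)$. The terms
$\cW_2,\cW_3,\cW_\nl,\cW_\corr$ are exponentially decaying boundary layers. Up
to constants, the norms are bounded as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
 &$\cW_\inc$&$\cW_2$&$\cW_3$&$\cW_\nl$&$\cW_{II}$&$\cW_\corr$\\ \hline
width&--&$\eps^2$&$\eps^3$&$\eps^2$&--&$\eps^2$ for $v$, $\eps^3$ for $b$\\ \hline
$L^\infty$&$\eps^2$&$1$&$\eps$&$1$&$\eps^2$&$\eps^2$\\ \hline
$L^2$&$1$&$1$&$\eps^{3/2}$&$1$&$1$&$\eps^2$\\ \hline
\end{tabular}
\end{center}
Derivatives obey the same bounds, except that $\p_y$ costs $\eps^{-j}$ in a
layer of width $\eps^j$. In such a layer the normal velocity is smaller by a
factor $\eps^j$.
\item[(b)] {\rm Consistency.} The remainder
$R_\app=\cL(\cW_\app,p_\app)+\delta\,v_\app\cdot\nabla\cW_\app$ satisfies
$$\|R_\app(t)\|_{L^2(\R^2_+)}\le C(\delta\eps^2+\delta^2).$$
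In particular it is $O(\delta\eps^2)$ for $\delta\lesssim\eps^2$.
\item[(c)] {\rm Stability.} The weak solution $\cW$ with initial datum
$\cW_\app(0)$ satisfies
$$\|(\cW-\cW_\app)(t)\|_{L^2(\R^2_+)}\le
\delta\eps^2\Big(\exp\big(C(\delta\eps^{-2}+1)t\big)-1\Big).$$
\end{itemize}
If $A_0$ is small enough, independently of $\eps$ and $\delta$, one can take $C=1$.
\end{thm}

\begin{rmk}
This is \cite[Theorem 1.1]{BDS}, together with the bounds of Lemma 2.7 and
Proposition 3.1 there. Let us compare the two statements.
\begin{itemize}
\item The theorem in \cite{BDS} displays no condition on $\delta$, but the
remainder obtained in its proof is $O(\delta\eps^2+\delta^2+\eps^6)$, see
\cite[Proposition 4.1]{BDS}. It is thus established for
$\eps^4\lesssim\delta\lesssim\eps^2$. Theorem \ref{thm} covers this range and
removes its lower limit. For $\delta\gg\eps^2$ the term $\delta^2$ remains in
both constructions, but (c) still holds.
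\item The term $\eps^6$ is absent here because \eqref{inc} includes the viscous
damping. The undamped packet of \cite{BDS} corresponds to $\nu=\kappa=0$ in the
definitions of $\om$ and $X(m)$. Our proof applies to it as well. The only
change is an additional remainder $O(\eps^6)$, from the Laplacian of $\cW_\inc$,
so that (b) and (c) hold for $\delta\ge\eps^4$.
\item The constant in the growth rate, which is left implicit in \cite{BDS},
comes from the amplitude of the packet. With $C=1$, (c) implies the inequality
exactly as it is written there.
\end{itemize}
\end{rmk}

We shall write $\cW_\app=\cW^0+\delta\cW^1$. The linear solution $\cW^0$ is
built in Section \ref{sec:lin} and the corrector $\cW^1$ in Section
\ref{sec:nl}. Section \ref{sec:acc} concludes the proof.

\section{Linear viscous boundary layers}\label{sec:lin}

In this section we add three decaying modes to each incident plane wave so that
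\eqref{bc} holds, and we estimate the resulting packets.

\subsection{Sizes of the boundary layers}

\begin{lem}\label{lem:roots}
For $\eps$ small and $(k,m)\in K$, the polynomial $D$ has roots
$n_1=\eps^{-2}N_1$, $n_2=\eps^{-2}N_2$, $n_3=\eps^{-3}N_3$ with
$|N_j|\lesssim1$ and $\im N_j\gtrsim1$, such that
\begin{equation}\label{pol}
B(n_j)=-in_j+O(1)\quad(j=1,2),\qquad |B(n_3)|\asymp\eps^{-3}.
\end{equation}
Moreover, there are bounded coefficients $a_1,a_2,a_3$ for which
\begin{equation}\label{sum}
X(m)e^{imy}+\sum_{j=1,2}a_jX(n_j)e^{in_jy}+\eps^2a_3X(n_3)e^{in_3y}
\end{equation}
satisfies \eqref{bc}. All these quantities are continuous on $K$.
\end{lem}

\begin{proof}
Expanding \eqref{disp} gives
$$D(n)=(\om^2-s^2)n^2+2sckn+(\om^2-c^2)k^2+i\om(\nu+\kappa)q^2-\nu\kappa q^3 .$$
Let $\mu=s(\nu_0+\kappa_0)$ and $\sigma=\eps^{-2}(\om_*^2-s^2)$. The number
$\sigma$ is real and bounded. For bounded $N$,
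\begin{align*}
\eps^2D(\eps^{-2}N)&=N\,(i\mu N^3+\sigma N+2sck_0)+O(\eps^2),\\
\eps^6D(\eps^{-3}N)&=N^4(i\mu-\nu_0\kappa_0N^2)+O(\eps^2).
\end{align*}
The cubic in the first line has no real root, as one sees by taking the
imaginary part. It has no double root either, since a double root would satisfy
$\frac23\sigma N+2sck_0=0$ and so be real. For $\sigma=0$, exactly two of its
roots lie in the upper half plane, and by continuity this holds for all real
$\sigma$. As $\sigma$ stays in a compact set, Rouch\'e's theorem gives
$N_1,N_2$, with $|N_1-N_2|\gtrsim1$. In the same way the second line gives
$N_3=e^{i\pi/4}\sqrt{\mu/(\nu_0\kappa_0)}+o(1)$. These roots are simple, so they
can be chosen continuously on $K$. The denominator of $B$ equals $s+O(\eps^2)$
at $n_1,n_2$, and $-s\kappa_0/\nu_0+o(1)$ at $n_3$. This proves \eqref{pol}.

The conditions on $w$, $u$ and $\p_yb$ for \eqref{sum} read
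$$\begin{pmatrix}
1&1&\eps^2\\ N_1&N_2&\eps N_3\\
\eps^4n_1B(n_1)&\eps^4n_2B(n_2)&\eps^6n_3B(n_3)
\end{pmatrix}
\begin{pmatrix}a_1\\a_2\\a_3\end{pmatrix}
=-\begin{pmatrix}1\\ \eps^2m\\ \eps^4mB(m)\end{pmatrix}.$$
All entries are bounded, and the determinant
$(N_2-N_1)\,\eps^6n_3B(n_3)+O(\eps)$ is bounded away from zero.
\end{proof}

\subsection{Definition and size of the linear solution}

Our packets have length $\eps^{-2}$ in $x$. A convenient norm is therefore
$$|f|_*(y)=\sup_{t\ge0}\Big(\|f(t,\cdot,y)\|_{L^\infty(\R)}
+\eps\|f(t,\cdot,y)\|_{L^2(\R)}\Big),
\qquad\text{for which }\ |fg|_*\le\|f\|_{L^\infty_{t,x}}|g|_* .$$
For $j=2,3$, we write $f=O_j(a)$ if there is $\eta>0$, independent of $\eps$,
such that
$$\big|\p_t^{i_1}\p_x^{i_2}(\eps^j\p_y)^{i_3}f\big|_*\lesssim a\,e^{-\eta y/\eps^j}
\qquad\text{for all }i_1,i_2,i_3\ge0 .$$
We write $f=O_0(a)$ if $|\p_t^{i_1}\p_x^{i_2}\p_y^{i_3}f|_*\lesssim a$ for all
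$i_1,i_2,i_3$, and we use this symbol for functions of $(t,x)$ too. The trace at
$y=0$ of an $O_j(a)$ is $O_0(a)$, and $O_i(a)O_j(a')=O_j(aa')$ for $i\le j$. For
$j=2,3$ we have also
\begin{equation}\label{rules}
\int_y^\infty O_j(a)=O_j(\eps^ja),\qquad
\eps^6\Delta O_j(a)=O_j(\eps^{6-2j}a),\qquad
\|O_j(a)\|_{L^2(\R^2_+)}\lesssim\eps^{j/2-1}a .
\end{equation}

To a function $F(k,m,y)$ we associate the packet
$$\la F\ra=\eps^{-4}\int_KF(k,m,y)\,e^{i(kx-\om t)}\,dk\,dm .$$
Recall that $K$ has side $2r\eps^2$ and that $\im\om\le0$. The triangle
inequality and Plancherel's theorem in $x$ then give
\begin{equation}\label{packet}
|\la F\ra|_*(y)\lesssim\sup_K|F(\cdot,y)| .
\end{equation}
Derivatives in $t$ and $x$ only multiply $F$ by bounded factors.

With this notation $\cW_\inc=\eps^2\la AX(m)e^{imy}\ra+\cc$ We define
$$\cW_2=\eps^2\sum_{j=1,2}\la Aa_jX(n_j)e^{in_jy}\ra+\cc,\qquad
\cW_3=\eps^4\la Aa_3X(n_3)e^{in_3y}\ra+\cc,$$
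$$\cW^0=\cW_\inc+\cW_2+\cW_3,\qquad v^\sharp=v_\inc+v_2 .$$
The pressure $p^0\in H^1(\R^2_+)$ is the same superposition with $P$ in place of
$X$. By construction $\cW^0$ is divergence free, satisfies \eqref{bc}, and
$\cL(\cW^0,p^0)=0$. Finally, let $J(u,b)=s(-b,u)$.

\begin{lem}\label{lem:W0}
We have $\cW_\inc=O_0(\eps^2)$, and $\cW_\inc$ is $O(1)$ in $L^2(\R^2_+)$
together with its derivatives. Furthermore,
\begin{gather}
V_2=O_2(1),\quad w_2=O_2(\eps^2),\qquad V_3=O_3(\eps),\quad w_3=O_3(\eps^4),\label{size}\\
(\p_t+J)V_2=O_2(\eps^2),\label{rot}\\
u^\sharp=O_0(\eps),\quad V_2=O_0(\eps),\quad w^\sharp=O_0(\eps^4)
\qquad\text{at }y=0.\label{wall}
\end{gather}
\end{lem}

\begin{proof}
The $L^2$ bound is Plancherel's theorem in $(x,y)$. The other bound on
$\cW_\inc$ and \eqref{size} follow from \eqref{packet} and Lemma
\ref{lem:roots}. By \eqref{pol} and $\om=s+O(\eps^2)$, we have
$(-i\om+J)(n_j,B(n_j))=O(1)$ for $j=1,2$, which gives \eqref{rot}. At $y=0$ the
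no-slip condition says that $v^\sharp=-v_3$. This gives the bounds on
$u^\sharp$, $w^\sharp$ and $u_2=u^\sharp-u_\inc$. The bound on $b_2$ follows,
because $sb_2=\p_tu_2+O_2(\eps^2)$ by \eqref{rot}.
\end{proof}

\section{Weakly nonlinear system}\label{sec:nl}

We now compensate the quadratic term $v^0\cdot\nabla\cW^0$.

\begin{prop}\label{prop:W1}
There exist $p^1\in H^1(\R^2_+)$ and a divergence free field
$\cW^1=\cW_\nl+\cW_{II}+\cW_\corr$, satisfying \eqref{bc} and the properties
listed in Theorem \ref{thm}(a), such that
$$\|\cL(\cW^1,p^1)+v^0\cdot\nabla\cW^0\|_{L^2(\R^2_+)}\lesssim\eps^2 .$$
\end{prop}

\subsection{Reduction to a single interaction}

\begin{lem}\label{lem:red}
In $L^2(\R^2_+)$ we have $v^0\cdot\nabla w^0=O(\eps^2)$ and
$v^0\cdot\nabla V^0=v^\sharp\cdot\nabla V_2+O(\eps^2)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:W0}, $v^0$ and $\p_xv^0$ are $O(1)$ in $L^2$, while $w^0$,
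$\p_xw^0$ and $\nabla V_\inc$ are $O(\eps^2)$ in $L^\infty$. This bounds
$v^0\cdot\nabla w^0=u^0\p_xw^0-w^0\p_xu^0$ and $v^0\cdot\nabla V_\inc$. It
remains to estimate
$$S=v^0\cdot\nabla V_3+v_3\cdot\nabla V_2 .$$
Let $z=y/\eps^3$. By \eqref{size}, the quantities $\p_yu^0$,
$\p_y^2w^0=-\p_x\p_yu^0$, $\p_yV_2$ and $\p_x\p_yV_2$ are $O(\eps^{-2})$ in
$L^\infty$. At $y=0$ we have $u^0=w^0=\p_yw^0=0$, and $\p_xV_2=O(\eps)$ by
\eqref{wall}. Taylor's formula gives
$$|u^0|\lesssim\eps z,\qquad|w^0|\lesssim\eps^4z^2,\qquad|\p_xV_2|\lesssim\eps(1+z).$$
Using \eqref{size} for the factors coming from $\cW_3$, we get
$$|S|_*\lesssim\big(\eps z\cdot\eps+\eps^4z^2\cdot\eps^{-2}
+\eps\cdot\eps(1+z)+\eps^4\cdot\eps^{-2}\big)e^{-\eta z}
\lesssim\eps^2(1+z)^2e^{-\eta z}.$$
Hence $\|S\|_{L^2}\lesssim\eps^{5/2}$.
\end{proof}

\subsection{Construction of the corrector}

\step{Step 1: the explicit corrector.}
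Let $\xi=(\xi^x,\xi^y)$ be defined like $v^\sharp$, with the amplitude $A$
replaced by $iA/\om$. Then $\p_t\xi=v^\sharp$ and $\nabla\cdot\xi=0$. Since
$iA/\om$ is again a bounded amplitude, Lemma \ref{lem:W0} gives
\begin{equation}\label{xi}
\begin{gathered}
\xi^x=O_0(\eps^2)+O_2(1),\qquad\xi^y=O_0(\eps^2)+O_2(\eps^2),\\
\xi^x_{|y=0}=O_0(\eps),\qquad\xi^y_{|y=0}=O_0(\eps^4).
\end{gathered}
\end{equation}
In particular $\xi\cdot\nabla$ maps $O_2(a)$ to $O_2(a)$. We set
\begin{equation}\label{key}
V_\nl=(u_\nl,b_\nl):=-\xi\cdot\nabla V_2=O_2(1).
\end{equation}
By the Leibniz rule and \eqref{rot},
$$(\p_t+J)V_\nl=-v^\sharp\cdot\nabla V_2-\xi\cdot\nabla(\p_t+J)V_2
=-v^\sharp\cdot\nabla V_2+O_2(\eps^2).$$
We complete $V_\nl$ into a divergence free field $\cW_\nl$, and define its
pressure, by
$$\psi_\nl=-\int_y^\infty u_\nl,\qquad w_\nl=-\p_x\psi_\nl,\qquad
p_\nl=-c\int_y^\infty b_\nl .$$
These three functions are $O_2(\eps^2)$, and so is $\eps^6\Delta\cW_\nl$.
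Moreover $\p_yp_\nl=cb_\nl$. It follows that the second component of
$\cL(\cW_\nl,p_\nl)$ is $O_2(\eps^2)$, and that the other two equal
$(\p_t+J)V_\nl+O_2(\eps^2)$. By Lemma \ref{lem:red},
\begin{equation}\label{eqnl}
\|\cL(\cW_\nl,p_\nl)+v^0\cdot\nabla\cW^0\|_{L^2}\lesssim\eps^2 .
\end{equation}

\step{Step 2: the traces of the corrector.}
Since $\p_y\xi^y=-\p_x\xi^x$, we have
$$\p_yV_\nl=-\p_y\xi^x\,\p_xV_2-\xi^x\,\p_x\p_yV_2
+\p_x\xi^x\,\p_yV_2-\xi^y\,\p_y^2V_2 .$$
Inserting \eqref{size}, \eqref{wall} and \eqref{xi} in this formula and in
\eqref{key}, we find
\begin{equation}\label{tr1}
V_\nl=O_0(\eps^2),\qquad\p_yV_\nl=O_0(\eps^{-1})\qquad\text{at }y=0 .
\end{equation}
For the stream function, the identity $u_\nl=-\nabla\cdot(\xi u_2)$ gives
$$\psi_{\nl|y=0}=\p_x\int_0^\infty\xi^xu_2\,dy-(\xi^yu_2)_{|y=0},$$
and the last term is $O_0(\eps^5)$. By their definitions,
$\xi^x=\la F\ra+\cc$ and $u_2=\la G\ra+\cc$, with $|F|\lesssim1$ and
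$|G|\lesssim e^{-\eta y/\eps^2}$. Thus
$$\xi^xu_2=\la F\ra\la G\ra+\la F\ra\overline{\la G\ra}+\cc$$
The second product varies slowly in $x$. Indeed
$$\p_x\big(\la F\ra\overline{\la G\ra}\big)
=\la i(k-k_0)F\ra\overline{\la G\ra}+\la F\ra\overline{\la i(k-k_0)G\ra},$$
and $k-k_0=O(\eps^2)$, so its contribution to $\psi_{\nl|y=0}$ is $O_0(\eps^4)$
by \eqref{packet}. We write the first product as an integral over $K\times K$,
with primes on the second variable, $l=k+k'$ and $d\tau=\eps^{-8}dk\,dm\,dk'dm'$.
This yields
\begin{equation}\label{tr2}
\psi_{\nl|y=0}=\Big(\int_{K\times K}ilH\,e^{i(lx-(\om+\om')t)}\,d\tau+\cc\Big)+O_0(\eps^4),
\end{equation}
where $H=\int_0^\infty F(k,m,y)G(k',m',y)\,dy=O(\eps^2)$.

\step{Step 3: the second harmonic.}
We cancel the main term of \eqref{tr2} with inviscid waves. Let
$\alpha=\om_*+\om_*'=2s+O(\eps^2)$. For $\nu=\kappa=0$ and $(k,\om)$ replaced by
$(l,\alpha)$, relation \eqref{disp} is the quadratic equation
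$(\alpha^2-s^2)n^2+2scln+(\alpha^2-c^2)l^2=0$. We select its root
$$M=-l\,\frac{sc+\alpha\sqrt{1-\alpha^2}}{\alpha^2-s^2},\qquad
\text{where }\sqrt{1-\alpha^2}:=-i\sqrt{\alpha^2-1}\ \text{ if }\alpha>1 ,$$
which is bounded. If $\alpha>1$, then $\im M\gtrsim(\alpha-1)^{1/2}$ and the wave
is evanescent. If $\alpha=\sin\beta<1$, with $\gamma<\beta<\pi/2$, then
$M=-l\cot(\beta-\gamma)$. Hence $\p_\alpha M\ge l>0$ and the wave is outgoing.
For $h$ defined on $K\times K$, put
$$[h]=\int_{K\times K}h\,e^{i(lx+My-(\om+\om')t)}\,d\tau .$$

\begin{lem}\label{lem:II}
If $|h|\le1$, then $[h]=O_0(1)$, and $[h]$ is $O(\eps^{-2})$ in $L^2(\R^2_+)$
together with its derivatives.
\end{lem}

\begin{proof}
Derivatives multiply $h$ by bounded factors, so we may ignore them. Up to a
constant, $[h]$ is the average over $(k',m')\in K$ of
$e^{i(k'x-\om't)}\la he^{iMy}\ra$. The first claim thus follows from
\eqref{packet}. For the second one, by Plancherel's theorem in $x$, it is enough
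to prove that for fixed $k,k',m'$,
$$\Big\|\int_I\tilde h(m)\,e^{iMy}\,dm\Big\|_{L^2_y(\R_+)}\lesssim\eps
\qquad\text{if }|\tilde h|\le1,\quad I=[m_0-r\eps^2,m_0+r\eps^2].$$
This gives indeed
$\|\la he^{iMy}\ra\|_{L^2}\lesssim\eps^{-4}\cdot\eps\cdot\eps$. On $I$ the map
$m\mapsto\alpha$ is monotone, with $|\p_m\alpha|\asymp1$. On the part of $I$
where $\alpha<1$, we take $M$ as the variable of integration. As
$|\p_mM|\gtrsim1$, Plancherel's theorem in $y$ bounds this part by
$C|I|^{1/2}\lesssim\eps$. On the part where $\alpha>1$, we have
$\|e^{iMy}\|_{L^2_y}\lesssim(\alpha-1)^{-1/4}$, and the integral of this
quantity in $m$ is $O(|I|^{3/4})=O(\eps^{3/2})$.
\end{proof}

Let $X_{II}=(M,-l,i(cl-sM)/\alpha)$ and $P_{II}$ be given by \eqref{mode} for
this inviscid wave. Both are bounded. We define
$$\cW_{II}=[lHX_{II}]+\cc,\qquad p_{II}=[lHP_{II}]+\cc,\qquad
\psi_{II}=[-ilH]+\cc,$$
so that $v_{II}=(\p_y\psi_{II},-\p_x\psi_{II})$. By Lemma \ref{lem:II},
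$\cW_{II}=O_0(\eps^2)$, and $\cW_{II}$, $p_{II}$ are $O(1)$ in $L^2$ together
with their derivatives. Since $\nu$, $\kappa$ and $\om+\om'-\alpha$ are
$O(\eps^6)$, the same lemma gives
\begin{equation}\label{eqII}
\|\cL(\cW_{II},p_{II})\|_{L^2}\lesssim\eps^6 .
\end{equation}

\step{Step 4: the remaining traces.}
By \eqref{tr1}, \eqref{tr2} and Step 3, at $y=0$ we have
$$\mathfrak g:=\psi_\nl+\psi_{II}=O_0(\eps^4),\qquad
\mathfrak u:=u_\nl+u_{II}=O_0(\eps^2),\qquad
\mathfrak b:=\p_y(b_\nl+b_{II})=O_0(\eps^{-1}).$$
We lift these three functions of $(t,x)$ by
$$\psi_\corr=-\big(\mathfrak g+(\mathfrak u+\eps^{-2}\mathfrak g)\,y\big)e^{-y/\eps^2},\qquad
v_\corr=(\p_y\psi_\corr,-\p_x\psi_\corr),\qquad
b_\corr=\eps^3\,\mathfrak b\,e^{-y/\eps^3}.$$
Then $u_\corr=O_2(\eps^2)$, $w_\corr=O_2(\eps^4)$ and $b_\corr=O_3(\eps^2)$. By
\eqref{rules}, $\cW_\corr$ and $\cL(\cW_\corr,0)$ are $O(\eps^2)$ in $L^2$. The
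stream function of $\cW^1=\cW_\nl+\cW_{II}+\cW_\corr$ vanishes at $y=0$ with its
normal derivative, and $\p_yb^1$ vanishes there too. Thus \eqref{bc} holds. With
$p^1=p_\nl+p_{II}$, estimates \eqref{eqnl} and \eqref{eqII} complete the proof
of Proposition \ref{prop:W1}.\qed

\section{Accuracy of the approximation}\label{sec:acc}

Let $\cW_\app=\cW^0+\delta\cW^1$ and $p_\app=p^0+\delta p^1$. This field is
divergence free and satisfies \eqref{bc}. Part (a) of Theorem \ref{thm} is
contained in Lemma \ref{lem:W0} and Proposition \ref{prop:W1}.

\subsection{The error estimate}

By part (a), for $i=0,1$,
$$\|u^i\|_{L^\infty}+\|\p_x\cW^i\|_{L^2\cap L^\infty}\lesssim1,\qquad
\|w^i\|_{L^\infty}\lesssim\eps^2,\qquad
\|\p_y\cW^i\|_{L^2\cap L^\infty}\lesssim\eps^{-2}.$$
Hence $\|v^i\cdot\nabla\cW^j\|_{L^2}\lesssim1$ for $i,j\in\{0,1\}$. Since
$\cL(\cW^0,p^0)=0$,
$$R_\app=\delta\big(\cL(\cW^1,p^1)+v^0\cdot\nabla\cW^0\big)
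+\delta^2\big(v^0\cdot\nabla\cW^1+v^1\cdot\nabla\cW^0\big)
+\delta^3\,v^1\cdot\nabla\cW^1 .$$
Proposition \ref{prop:W1} and $\delta\le1$ then give
\begin{equation}\label{final}
\|R_\app\|_{L^2}\le C(\delta\eps^2+\delta^2),\qquad
\|\nabla\cW_\app\|_{L^\infty}\le C\eps^{-2},
\end{equation}
which proves (b). If $A$ is multiplied by $\theta\in(0,1]$, then $\cW^0$ is
multiplied by $\theta$ and $\cW^1$ by $\theta^2$, so \eqref{final} holds with the
constant $C\theta$. We can therefore take $C=1$ when $A_0$ is small.

\subsection{The stability inequality}

Let $E=\cW-\cW_\app$ and $e=v-v_\app$. We have $E\in L^2_{loc}([0,\infty);\VV)$
and $\p_tE\in L^2_{loc}([0,\infty);\VV')$ (see the Appendix), so we may test the
equation for $E$ against $E$. Because $\cW_\app$ satisfies \eqref{bc}, there are
no boundary terms. The pressure and the skew-symmetric terms of order zero drop
out, and the viscous terms have a good sign. In
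$$v\cdot\nabla\cW-v_\app\cdot\nabla\cW_\app=v\cdot\nabla E+e\cdot\nabla\cW_\app,$$
the first term on the right is orthogonal to $E$. With
$\lambda=C(\delta\eps^{-2}+1)$, the bounds \eqref{final} yield
$$\frac12\frac d{dt}\|E\|_{L^2}^2
\le\delta\|\nabla\cW_\app\|_{L^\infty}\|E\|_{L^2}^2+\|R_\app\|_{L^2}\|E\|_{L^2}
\le\lambda\|E\|_{L^2}\big(\|E\|_{L^2}+\delta\eps^2\big).$$
As $E(0)=0$, Gronwall's lemma gives
$\|E(t)\|_{L^2}\le\delta\eps^2(e^{\lambda t}-1)$. This is (c), and Theorem
\ref{thm} is proved.\qed

\section*{Appendix}

We recall the standard proof of Proposition \ref{prop:weak}. For
$\Phi=(\phi,\phi_3)\in\VV$, set
\begin{align*}
(\cA\cW)(\Phi)&=\int_{\R^2_+}\nu\nabla v:\nabla\phi+\kappa\nabla b\cdot\nabla\phi_3
+(-sb,-cb,su+cw)\cdot\Phi,\\
\cQ(\cW,\cW')(\Phi)&=-\int_{\R^2_+}\cW'\cdot(v\cdot\nabla\Phi).
\end{align*}
A weak solution is a solution of $\p_t\cW+\cA\cW+\delta\cQ(\cW,\cW)=0$ in
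$\VV'$. We have $\|\cQ(\cW,\cW')\|_{\VV'}\lesssim\|\cW\|_{L^4}\|\cW'\|_{L^4}$,
and $\cQ(\cW,\Phi)(\Phi)=0$ for $\cW,\Phi\in\VV$. We use three classical facts.
\begin{itemize}
\item Ladyzhenskaya's inequality $\|f\|_{L^4}^2\lesssim\|f\|_{L^2}\|f\|_{H^1}$
embeds $L^\infty(0,T;\HH)\cap L^2(0,T;\VV)$ in $Y_T=L^4((0,T)\times\R^2_+)$.
Every weak solution therefore has $\p_t\cW\in L^2(0,T;\VV')$.
\item If $E\in L^2(0,T;\VV)$ and $\p_tE\in L^2(0,T;\VV')$, then
$E\in C([0,T];\HH)$ and $\frac d{dt}\|E\|_{L^2}^2=2(\p_tE)(E)$
\cite[Chapter III, Lemma 1.2]{Te}.
\item Since $\cA:\VV\to\VV'$ is bounded and $\cA+I$ is coercive, the problem
$\p_t\cW+\cA\cW=f\in L^2(0,T;\VV')$, $\cW(0)\in\HH$, has a unique solution in
this class (Lions' theorem, \cite[Theorem 10.9]{Br}).
\end{itemize}
By the energy identity, the Duhamel map associated with $\cQ$ is a bounded
bilinear map on $Y_T$, uniformly in $T\le1$. The norm in $Y_T$ of the linear
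solution, and that of any weak solution, tends to $0$ with $T$. The contraction
principle thus gives local existence and uniqueness. On bounded intervals, the
energy identity bounds the solution in $L^\infty(\HH)\cap L^2(\VV)$, and hence
$\p_t\cW$ in $L^2(\VV')$. The solution has therefore a limit in $\HH$ at any
finite endpoint, from which it can be continued.\qed

\end{document}
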